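\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bbF}{\mathbb F}
\newcommand{\diff}{{\rm d}}
\newcommand{\git}{/\!\!/}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1:} \emph{#2}}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
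\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\PBW}{PBW}

\numberwithin{equation}{section}

\begin{document}

\title[Poisson algebras of invariants and PBW]{Poisson algebras of invariants and the Poincar\'e-Birkhoff-Witt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Poisson algebra $\cA$ satisfies the Poincar\'e-Birkhoff-Witt (PBW) theorem when the graded algebra of its Poisson enveloping algebra is naturally isomorphic to the symmetric algebra of its module $\Omega(\cA)$ of K\"ahler differentials. This was proved by Rinehart for smooth algebras, and by Lambre, Ospel and Vanhaecke for irreducible Poisson hypersurfaces. We prove it, in characteristic zero, for the invariants of any reductive group acting on a smooth affine Poisson or quasi-Poisson variety, and for \emph{every} Poisson bracket on a variety with quotient or toric singularities. This covers all symplectic quotient singularities and the character varieties of surfaces with boundary. The proof uses no equations for the singularity. It turns an equivariant symplectic realization into a Poisson module structure on $\Sym_\cA\Omega(\cA)$, torsion included. We also show that the theorem fails for a non-normal toric variety.
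\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A basic way of producing a singular Poisson variety is to divide a smooth one by a group of symmetries. The Klein surfaces arise in this way, and so do the symmetric powers of a symplectic vector space, the quotients $(\mathfrak h\oplus\mathfrak h^*)/W$ by Weyl groups and the moduli spaces of local systems on a surface with boundary. Their Poisson homology and their deformations have been much studied, see for instance \cite{AFLS}. Beyond dimension two, the simplest example is
\begin{equation}\label{eq:intro}
  \cA:=\bbF[x_1,x_2,y_1,y_2]^{\{\pm1\}}\;,\qquad \pb{x_k,y_l}=\delta_{kl}\;,\quad \pb{x_1,x_2}=\pb{y_1,y_2}=0\;.
\end{equation}
It is the algebra of functions on a four-dimensional cone, which is cut out in ten-dimensional space by twenty quadrics.

The representations of a Poisson algebra $\cA$ are the modules over a filtered associative algebra $U(\cA)$, its Poisson enveloping algebra \cite{huebsch,oh}. There is a natural surjection
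\begin{equation*}
  \PBW_\cA:\Sym_\cA\Omega(\cA)\to\Gr U(\cA)\;,
\end{equation*}
and one says that $\cA$ \emph{satisfies the PBW theorem} when it is bijective. For smooth $\cA$ this is a theorem of Rinehart \cite{rinehart}. Lambre, Ospel and Vanhaecke \cite{LOV} extended it to the irreducible Poisson hypersurfaces of smooth affine Poisson varieties, which include the Klein surfaces, and they left the general case open. The PBW theorem has since been asserted for all Poisson algebras in \cite[Theorem 3.5]{bavula}. That statement is not correct, as we show in Section~\ref{par:counter}, so each class of singularities needs its own argument.

When $\cA$ is the algebra of functions on a variety, the kernel of $\PBW_\cA$ is supported on the singular locus. The problem is therefore to show that the \emph{torsion} of $\Sym_\cA\Omega(\cA)$ survives in $U(\cA)$. The proof in \cite{LOV} rests on the fact that there is a single equation, whose differential is not a zero divisor. Nothing of this kind is available for a general quotient. In the example (\ref{eq:intro}) the scheme $\Spec\Sym_\cA\Omega(\cA)$ has a component of dimension ten over the origin, whereas its main component has dimension eight. For other finite groups $\Omega(\cA)$ itself has torsion \cite{GR}. Pulling forms back to the smooth variety is of no help, because it kills all torsion.

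We prove in this paper that the PBW theorem nevertheless holds for all such quotients.

\begin{thm}\label{thm:intro1}
Let $G$ be a reductive group which acts on a smooth affine variety $M$, preserving a Poisson structure or, more generally, a quasi-Poisson structure. Then the Poisson algebra $\cO(M)^G$ satisfies the PBW theorem.
\end{thm}

For many singularities no assumption on the bracket is needed.

\begin{thm}\label{thm:intro2}
Let $X$ be an affine variety which is, near each of its points, \'etale locally isomorphic to one of the following:
\begin{enumerate}
\item[(a)] the quotient of a vector space by a finite linear group;
\item[(b)] a normal toric variety;
\item[(c)] a quotient $M\git G$ of a smooth affine variety by a reductive group, such that $M\to M\git G$ is a principal bundle over an open set whose inverse image has a complement of codimension at least $4$ in $M$.
\end{enumerate}
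Then $\cO(X)$ satisfies the PBW theorem for every Poisson bracket.
\end{thm}

Normality cannot be dropped in (b). We give a Poisson bracket on a non-normal toric variety, whose normalization is an affine space, for which the PBW theorem fails (Proposition \ref{prop:counter}).

Both theorems are deduced from Theorem \ref{thm:main}. As in the classical proof for Lie algebras, we make the enveloping algebra act on the symmetric algebra. The main new ingredient is Proposition \ref{prop:module}: in the presence of an invariant volume form on $M$, the invariant functions on the \emph{cotangent bundle} $T^*M$ have a natural Poisson module structure on $\Sym_\cA\Omega(\cA)$, where $\cA=\cO(M)^G$. The formulas only involve invariant functions and their K\"ahler differentials, so they preserve the torsion. It then remains to map $\cA$ to the functions on $T^*M$, which is done by an equivariant version of the symplectic realization of Karasev \cite{karasev} and Weinstein \cite{weinstein}. For (\ref{eq:intro}), and for all linear symplectic quotients, this leads to closed formulas, given in Section \ref{par:symm}.

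The paper is organized as follows. In Section \ref{sec:quot} we recall the PBW map, introduce the class of Poisson structures on quotients which we can treat, and show that it contains those of Theorems \ref{thm:intro1} and \ref{thm:intro2}. In Section \ref{sec:module} we construct the realization and the Poisson module. Section \ref{sec:PBW} contains the proof of the PBW theorem, followed by examples, the counterexample and the symmetrization map.

\smallskip

Throughout, $\bbF$ is an algebraically closed field of characteristic zero and $\otimes$ means $\otimes_\bbF$. Varieties need not be irreducible and reductive groups need not be connected; in particular, finite groups are reductive. If $W$ is a rational module over a reductive group $G$, with Lie algebra $\fg$, we will use that $W\mapsto W^G$ is exact and that
\begin{equation}\label{eq:reynolds}
  W^G\cap\fg\cdot W=0\;.
\end{equation}

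\section{Poisson structures on quotients}\label{sec:quot}

In this section we fix the notation and we show that the Poisson brackets of the two theorems of the introduction all come from one type of structure on a smooth variety.

\subsection{The PBW map}
We follow the conventions of \cite{LOV}. A \emph{Poisson module} over a Poisson algebra $\cA$ is a vector space $E$ with a unital algebra morphism $\alpha:\cA\to\End(E)$ and a Lie algebra morphism $\beta:\cA\to\End(E)$, such that
\begin{equation}\label{eq:axioms}
  \alpha(\pb{f,g})=[\alpha(f),\beta(g)]\;,\qquad \beta(fg)=\alpha(f)\beta(g)+\alpha(g)\beta(f)\;.
\end{equation}
The \emph{Poisson enveloping algebra} $U(\cA)$ is the universal associative algebra with two such maps $\alpha,\beta:\cA\to U(\cA)$. It is filtered by the subspaces $U_k(\cA)$, spanned by the products $\alpha(a)\beta(f_1)\cdots\beta(f_j)$ with $j\leqslant k$. There is an $\cA$-linear map $\psi:\Omega(\cA)\to U_1(\cA)$, given by $a\,\diff f\mapsto\alpha(a)\beta(f)$. The \emph{PBW map} is the surjective morphism of graded $\cA$-algebras
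\begin{equation*}
  \PBW_\cA:\Sym_\cA\Omega(\cA)\to\Gr U(\cA)\;,\qquad a\,\diff f_1\cdots\diff f_k\mapsto\Gr_k\bigl(\alpha(a)\beta(f_1)\cdots\beta(f_k)\bigr)\;.
\end{equation*}

\begin{lemma}\label{lma:descent}
Let $\cA\to\cA_i$ be a family of Poisson morphisms for which the map $\Sym_\cA\Omega(\cA)\to\prod_i\Sym_{\cA_i}\Omega(\cA_i)$ is injective. If every $\cA_i$ satisfies the PBW theorem, then so does $\cA$.
\end{lemma}
\begin{proof}
The PBW map is natural for Poisson morphisms, so the kernel of $\PBW_\cA$ is sent into the kernel of each $\PBW_{\cA_i}$.
\end{proof}

\subsection{Dynamical Poisson structures}
Let $G$ be a reductive group acting on a smooth affine variety $M$. We write $\cB:=\cO(M)$ and $\cA:=\cB^G$, and we denote by $\fX^q$ the $\cB$-module of $q$-vector fields on $M$. We fix a basis $(e_i)$ of $\fg$ and denote by $\xi_i\in\fX^1$ the derivation by which $e_i$ acts on $\cB$. When $e_i$ is viewed as a coordinate on $\fg^*$ it is written $\lambda_i$. Let
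\begin{equation*}
  \widehat\cB:=\cB[[\lambda]]=\prod_{j\geqslant0}\Sym^j\fg\otimes\cB\;,
\end{equation*}
with the diagonal action of $G$. A series $\Pi=\sum_{j\geqslant0}\Pi_j$ with $\Pi_j\in(\Sym^j\fg\otimes\fX^2)^G$ defines a continuous, $G$-invariant, skew-symmetric biderivation of $\widehat\cB$ by
\begin{equation}\label{eq:hat}
  \pb{f,g}:=\Pi(f,g)\quad(f,g\in\cB)\;,\qquad \pb{\lambda_i,F}:=e_i\cdot F\quad(F\in\widehat\cB)\;.
\end{equation}

\begin{defn}
The series $\Pi$ is a \emph{dynamical Poisson structure} on $(M,G)$ if (\ref{eq:hat}) satisfies the Jacobi identity.
\end{defn}

Structures of this kind are familiar from the theory of dynamical $r$-matrices \cite{AM,EE,xu}. They can be thought of as Poisson structures on the stack $[M/G]$ (compare \cite{safronov}), but we will not need this point of view.

By invariance, $\pb{\lambda_i,\cdot}$ is a derivation of the bracket (\ref{eq:hat}). The Jacobiator of that bracket therefore vanishes as soon as one argument is some $\lambda_i$. On $\cB$ it is the invariant series of trivector fields
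\begin{equation}\label{eq:theta}
  \Theta(\Pi):=\Jac(\Pi)+\delta\Pi\;,\qquad\hbox{where}\quad \delta:=\sum_i\xi_i\wedge\frac{\partial}{\partial\lambda_i}\;.
\end{equation}
Here $\Jac(\Pi)(f,g,h)$ is the cyclic sum of $\Pi(\Pi(f,g),h)$, with $\Pi$ extended linearly in $\lambda$. Up to sign it is $\frac12[\Pi,\Pi]$, where $[\cdot\,,\cdot]$ is the Schouten bracket of $M$. Thus $\Pi$ is a dynamical Poisson structure if and only if $\Theta(\Pi)=0$. Since $\delta\Pi$ vanishes on triples of invariant functions, $\Pi_0$ then restricts to a Poisson bracket on $\cA$, which we call the \emph{induced} bracket.

Any bivector field Schouten-commutes with its own Jacobiator. Applying this to (\ref{eq:hat}) and evaluating on four elements of $\cB$, we find for every $\Pi$ that
\begin{equation}\label{eq:bianchi}
  \delta\,\Theta(\Pi)=\pm[\Pi,\Theta(\Pi)]\;.
\end{equation}
This gives the usual way of solving $\Theta(\Pi)=0$ order by order. Suppose that the terms of $\Theta(\Pi)$ of degree less than $j$ in $\lambda$ vanish. By (\ref{eq:bianchi}), its term $\Theta_j$ of degree $j$ satisfies $\delta\Theta_j=0$. If $\Theta_j$ is the image under $\delta$ of an element of $(\Sym^{j+1}\fg\otimes\fX^2)^G$, then subtracting this element from $\Pi$ removes $\Theta_j$ and does not affect the lower terms.

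\begin{example}\label{ex:poisson}
A $G$-invariant Poisson structure $\pi$ on $M$ is a dynamical Poisson structure which does not depend on $\lambda$.
\end{example}

\begin{example}\label{ex:quasi}
Let $\pi$ be a \emph{quasi-Poisson structure} \cite{AKM}. By this we mean an invariant bivector field such that $\Jac(\pi)$ is the image $\phi_M$ of some $\phi\in(\bigwedge^3\fg)^G$ under $e_i\mapsto\xi_i$. View $\bigwedge\fg$ as a space of polyvector fields on $G$, generated by the action of $G$ on itself by translations. We look for an invariant series $r\in\prod_j\Sym^j\fg\otimes\bigwedge^2\fg$ with $\phi+\Theta(r)=0$. Since $\delta\phi=0$ and $[r,\phi]=0$, the series $\phi+\Theta(r)$ satisfies the identity (\ref{eq:bianchi}), with $r$ in place of $\Pi$. On $\Sym\fg\otimes\bigwedge\fg$ the operator $\delta$ is the de Rham differential of $\fg^*$, so $r$ can be constructed order by order. (For the Cartan trivector, a solution is the $r$-matrix of Alekseev and Meinrenken \cite{AM}.)

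As $\pi$ is invariant, $[\pi,r_M]=0$. Hence $\Theta(\pi+r_M)=(\phi+\Theta(r))_M=0$. So $\pi+r_M$ is a dynamical Poisson structure, and it induces on $\cA$ the same bracket as $\pi$.
\end{example}

\subsection{Lifting a Poisson bracket from the quotient}
We now start from a bracket on $\cA$.

\begin{defn}
The pair $(M,G)$ has the \emph{lifting property} if the restriction map $(\fX^2)^G\to\Hom_\cA(\bigwedge^2\Omega(\cA),\cA)$ is surjective and the following sequences are exact:
\begin{gather*}
  (\fg\otimes\fX^2)^G\overset\delta\longrightarrow(\fX^3)^G\longrightarrow\Hom_\cA(\textstyle\bigwedge^3\Omega(\cA),\cA)\;,\\
  (\Sym^{j+1}\fg\otimes\fX^2)^G\overset\delta\longrightarrow(\Sym^{j}\fg\otimes\fX^3)^G\overset\delta\longrightarrow(\Sym^{j-1}\fg\otimes\fX^4)^G\qquad(j\geqslant1)\;.
\end{gather*}
\end{defn}

\begin{lemma}\label{lma:lift}
Suppose that $(M,G)$ has the lifting property and let $\cA\to\cA'$ be \'etale. Then $M':=\Spec(\cA'\otimes_\cA\cB)$ is smooth, $\cO(M')^G=\cA'$, and every Poisson bracket on $\cA'$ is induced by a dynamical Poisson structure on $(M',G)$.
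\end{lemma}
\begin{proof}
The variety $M'$ is \'etale over $M$, and invariants commute with flat base change. The modules and maps in the definition for $(M',G)$ are obtained from those for $(M,G)$ by applying the exact functor $\cA'\otimes_\cA-$. So $(M',G)$ has the lifting property. Lift the bracket to an invariant bivector field $\Pi_0$. Its Jacobiator vanishes on $\cA'$, hence is in the image of $\delta$ by the first sequence. The other sequences allow us to continue order by order.
\end{proof}

\begin{prop}\label{prop:lift}
The pair $(M,G)$ has the lifting property in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is a vector space and $G$ is a finite linear group without pseudo-reflections;
\item[(b)] $(M,G)$ is the Cox presentation of a normal affine toric variety;
\item[(c)] $(M,G)$ is as in Theorem \ref{thm:intro2}(c).
\end{enumerate}
\end{prop}
\begin{proof}
(a) Here $\fg=0$, and the quotient map is \'etale outside a subset of codimension at least $2$. A biderivation of $\cA$ lifts to the \'etale locus and extends to $M$. A trivector field which vanishes on $\cA$ is zero on the \'etale locus, hence is zero.

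(b) Let the toric variety be defined by a strongly convex cone in a lattice $N$, with dual lattice $L$. Let $v_1,\dots,v_d$ be the primitive generators of its rays, and let $v_{d+1},\dots,v_{d+m}$ lift a basis of the quotient of $N$ by its intersection with the span of the cone. The Cox presentation \cite{cox} is $M=\bbF^d\times(\bbF^*)^m$, with $G$ the kernel of the morphism of tori defined by the $v_k$. Let $\widetilde N$ be the vector space with basis $\varepsilon_k:=z_k\partial/\partial z_k$. Then $\fg$ is the kernel of the surjection $\widetilde N\to N_\bbF$, $\varepsilon_k\mapsto v_k$.

Everything is graded by the characters $\chi^\ell$, $\ell\in L$. If $\langle\ell,v_k\rangle\leqslant-2$ for some $k\leqslant d$, there is no non-zero polyvector field of weight $\ell$, either on $M$ or on the quotient. Otherwise put
\begin{equation*}
  I:=\{k\leqslant d\mid\langle\ell,v_k\rangle=-1\}\;,\qquad \varepsilon_I:=\textstyle\bigwedge_{k\in I}\varepsilon_k\;.
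\end{equation*}
The weight $\ell$ part of $(\fX^q)^G$ is $\chi^\ell\,\varepsilon_I\wedge\bigwedge^{q-|I|}\widetilde N$. A biderivation of $\cA$ of weight $\ell$ has the form $\chi^\ell w$ with $w\in\bigwedge^2N_\bbF$, and its regularity along the toric divisors requires that $v_k\wedge w=0$ for all $k\in I$.

The key point is that at most three distinct rays of a strongly convex cone are always linearly independent. So $w=0$ if $|I|\geqslant3$. If $|I|\leqslant2$, then $w$ is divisible by $\bigwedge_{k\in I}v_k$, and $\chi^\ell w$ lifts to $M$.

For the exactness we may assume that $|I|\leqslant3$, since otherwise the middle terms vanish in weight $\ell$. Then $\fg$ embeds in $\widetilde N/\langle\varepsilon_k\rangle_{k\in I}$, with quotient $N_I:=N_\bbF/\langle v_k\rangle_{k\in I}$. The weight $\ell$ part of the complex $((\Sym\fg\otimes\fX)^G,\delta)$ is therefore, up to a shift, the tensor product of the de Rham complex of $\fg^*$ with $\bigwedge N_I$. Its cohomology is $\bigwedge N_I$, placed in degree $0$ in $\lambda$, and this space embeds in the polyvector fields on the quotient torus. All the sequences are thus exact.

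(c) Let $\rho:M^\circ\to X^\circ$ be the principal bundle. Then $X^\circ$ is smooth, and on $M^\circ$ the sequence $0\to\fg\otimes\cO\to T_{M}\to\rho^*T_{X^\circ}\to0$ is exact. Hence so is, for every $w$, the Koszul complex
\begin{equation*}
  0\to K^0\overset\delta\to K^1\overset\delta\to\cdots\overset\delta\to K^w\to\rho^*\textstyle\bigwedge^wT_{X^\circ}\to0\;,\qquad K^q:=\Sym^{w-q}\fg\otimes\bigwedge^qT_M\;.
\end{equation*}
The $K^q$ are locally free on the smooth affine variety $M$, and $M\setminus M^\circ$ has codimension at least $4$. Therefore $H^0(M^\circ,K^q)=H^0(M,K^q)$ and $H^1(M^\circ,K^q)=H^2(M^\circ,K^q)=0$. It follows that every section over $M^\circ$ of the cokernel of $K^1\to K^2$ comes from $H^0(M,K^2)$. After taking invariants, this is the required surjectivity for $w=2$, and the required exactness for $w=3$ and for $w=j+3$.
\end{proof}

Depth arguments like the one in (c) were used by Schwarz \cite{schwarz} to lift differential operators. Poisson structures on affine toric varieties are described weight by weight in \cite{filip}.

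\section{A Poisson module structure on the symmetric algebra}\label{sec:module}

We keep the notation $M,G,\cB,\cA$. The algebra of functions on the formal neighborhood of the zero section of $T^*M$ is
\begin{equation*}
  \cR:=\prod_{n\geqslant0}\Sym^n_\cB\fX^1\;,\qquad\hbox{with ideals}\quad \cR_{\geqslant n}:=\prod_{m\geqslant n}\Sym^m_\cB\fX^1\;.
\end{equation*}
Its canonical Poisson bracket is given by $\pb{f,g}=0$, $\pb{\xi,f}=\xi(f)$ and $\pb{\xi,\eta}=[\xi,\eta]$, for $f,g\in\cB$ and $\xi,\eta\in\fX^1$. It lowers the degree by one. In local \'etale coordinates $x^k$, with $p_k:=\partial/\partial x^k$, one has $\pb{Q,x^k}=\partial Q/\partial p_k$. The element $e_i$ acts on $\cR$ by $\pb{\xi_i,\cdot}$. We denote by $J$ the ideal of $\cR$ generated by the $\xi_i$. Then $J^G:=J\cap\cR^G$ is a Poisson ideal of $\cR^G$.

In this section we first map $\cA$ to $\cR^G/J^G$, and then we let $\cR^G/J^G$ act on $\Sym_\cA\Omega(\cA)$.

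\subsection{An equivariant symplectic realization}
For the trivial group, the following proposition is the formal version of Karasev's realization \cite{karasev,CD}. For a recursive construction in coordinates, see \cite{kupriyanov}.

\begin{prop}\label{prop:real}
Let $\Pi$ be a dynamical Poisson structure on $(M,G)$. There is a $G$-equivariant algebra morphism $s:\cB\to\cR$, with $s(f)\equiv f$ modulo $\cR_{\geqslant1}$, which induces a Poisson morphism $\cA\to\cR^G/J^G$.
\end{prop}
\begin{proof}
Call a map $s:\cB\to\cR$ \emph{admissible} if it is an equivariant algebra morphism which is the identity modulo $\cR_{\geqslant1}$. We extend it continuously to $\widehat\cB$ by $s(\lambda_i):=\xi_i$, and we consider the defect
\begin{equation*}
  D(F,F'):=\pb{s(F),s(F')}-s(\pb{F,F'})\;,\qquad F,F'\in\widehat\cB\;.
\end{equation*}
It is a continuous skew-symmetric biderivation along $s$. By equivariance, $D(\lambda_i,\cdot)=0$. So $D$ takes its values in $\cR_{\geqslant n}$ as soon as its restriction to $\cB\times\cB$ does. We will construct an admissible $s$ with $D=0$. This proves the proposition, because for $f,g\in\cA$ we then have $\pb{s(f),s(g)}=s(\Pi(f,g))\equiv s(\Pi_0(f,g))$ modulo $J$.

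\step1{Equivariant lifting.} For $m\geqslant1$, every equivariant algebra morphism $\cB\to\cR/\cR_{\geqslant m}$ lifts to an equivariant algebra morphism $\cB\to\cR/\cR_{\geqslant m+1}$. Indeed, lifts exist because $\cB$ is smooth, and they form an affine space over the derivations $\cB\to\Sym^m_\cB\fX^1$. Restrict them to a finite-dimensional $G$-stable generating subspace $W$ of $\cB$. They then form a $G$-stable affine subspace of the rational $G$-module $\Hom(W,\cR/\cR_{\geqslant m+1})$. Such a subspace is preserved by the Reynolds operator, so it contains a fixed point.

\step2{The leading term of the defect is closed.} Suppose that $s$ is admissible and that $D$ has values in $\cR_{\geqslant n}$. For $n=0$ we can take for $s$ the inclusion. The component $D_n$ of degree $n$ of $D|_{\cB\times\cB}$ is an invariant element of $\Sym^n_\cB\fX^1\otimes_\cB\fX^2$. The Jacobi identities in $\cR$ and in $\widehat\cB$ give, for $f,g,h\in\cB$,
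\begin{equation*}
  \sum_{\rm cyclic}\Bigl(\pb{D(f,g),s(h)}+D(\pb{f,g},h)\Bigr)=0\;.
\end{equation*}
The component of degree $n-1$ of this equation is $\sum_{\rm cyclic}\pb{D_n(f,g),h}=0$. With $D^{kl}:=D_n(x^k,x^l)$, it reads
\begin{equation}\label{eq:closed}
  \frac{\partial D^{kl}}{\partial p_m}+\frac{\partial D^{lm}}{\partial p_k}+\frac{\partial D^{mk}}{\partial p_l}=0\;.
\end{equation}

\step3{The correction.} Define a derivation $c:\cB\to\Sym^{n+1}_\cB\fX^1$ by
\begin{equation*}
  c(f):=-\frac1{n+2}\sum_mD_n(f,x^m)\,p_m\;.
\end{equation*}
It does not depend on the coordinates, and it is equivariant. By (\ref{eq:closed}) and Euler's identity,
\begin{equation*}
  \pb{c(x^k),x^l}+\pb{x^k,c(x^l)}=-\frac1{n+2}\Bigl(2D^{kl}+\sum_mp_m\frac{\partial D^{kl}}{\partial p_m}\Bigr)=-D^{kl}\;.
\end{equation*}
Modulo $\cR_{\geqslant n+2}$, the map $s+c$ is an equivariant algebra morphism. By Step 1 it is the reduction of an admissible $s'$. The defect of $s'$ on $(f,g)$ is congruent modulo $\cR_{\geqslant n+1}$ to $D_n(f,g)+\pb{c(f),g}+\pb{f,c(g)}=0$. Since $s'\equiv s$ modulo $\cR_{\geqslant n+1}$, the successive corrections converge to an admissible map with $D=0$.
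\end{proof}

\subsection{The action on symmetric K\"ahler forms}
Suppose that $M$ carries a $G$-invariant volume form, that is, a nowhere vanishing invariant form $\mu$ of top degree. We write $\Div\xi$ for the divergence of a vector field, defined by $L_\xi\mu=(\Div\xi)\mu$. We abbreviate $S:=\Sym_\cA\Omega(\cA)$, with homogeneous components $S^k$.

We will define operators on $S$ by generating functions. Let $K$ be any finite-dimensional commutative local $\bbF$-algebra, with maximal ideal $\fn$, and extend all operations $K$-linearly. For $Q\in\cR$ and $u\in\cB\otimes\fn$, let $Q_u\in\cB\otimes K$ be the pullback of $Q$ by the section $\diff u$ of $T^*M$. For $h\in\cB\otimes K$ and a new variable $\epsilon$ with $\epsilon^2=0$, we define vector fields $Q'_u$ and $Q''_u(h)$ by
\begin{equation}\label{eq:derivs}
  Q_{u+\epsilon h}=Q_u+\epsilon\,Q'_u(h)\;,\qquad Q'_{u+\epsilon h}=Q'_u+\epsilon\,Q''_u(h)\;.
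\end{equation}
In coordinates,
\begin{equation*}
  Q_u=Q(x,\partial u)\;,\quad Q'_u=\sum_k\Bigl(\frac{\partial Q}{\partial p_k}\Bigr)_u\frac\partial{\partial x^k}\;,\quad Q''_u(h)=\sum_{k,l}\Bigl(\frac{\partial^2Q}{\partial p_k\partial p_l}\Bigr)_u\frac{\partial h}{\partial x^k}\frac\partial{\partial x^l}\;.
\end{equation*}
In particular $(h,h')\mapsto Q''_u(h)(h')$ is a symmetric biderivation. For $P,Q\in\cR$,
\begin{align}
  (QP)_u&=Q_uP_u\;,& \pb{Q,P}_u&=Q'_u(P_u)-P'_u(Q_u)\;,\label{eq:id1}\\
  (QP)'_u&=Q_uP'_u+P_uQ'_u\;,& \pb{Q,P}'_u&=[Q'_u,P'_u]+Q''_u(P_u)-P''_u(Q_u)\;.\label{eq:id2}
\end{align}
The second formula in (\ref{eq:id1}) holds because the terms which contain the Hessian of $u$ cancel. The formulas (\ref{eq:id2}) follow from (\ref{eq:id1}) by replacing $u$ with $u+\epsilon h$.

If $Q\in\cR^G$, $u\in\cA\otimes\fn$ and $a,h\in\cA\otimes K$, then the functions $Q_u$, $Q'_u(h)$, $\Div(aQ'_u)$ and $\Div(aQ''_u(h))$ are invariant, so they belong to $\cA\otimes K$. The following formulas therefore make sense in $S\otimes K$.

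\begin{prop}\label{prop:module}
For $Q\in\cR^G$ there are unique linear operators $\alpha_Q,\beta_Q$ on $S$ such that, for all $K$, all $a\in\cA\otimes K$ and all $u\in\cA\otimes\fn$,
\begin{equation}\label{eq:action}
  \alpha_Q(a\,e^{\diff u})=aQ_u\,e^{\diff u}\;,\qquad \beta_Q(a\,e^{\diff u})=\bigl(\Div(aQ'_u)+a\,\diff Q_u\bigr)e^{\diff u}\;.
\end{equation}
They make $S$ into a Poisson module over $\cR^G/J^G$. If $Q$ is homogeneous of degree $n$, then $\alpha_Q$ has degree $-n$ and $\beta_Q$ has degree $1-n$. For $f\in\cA$, the operators $\alpha_f$ and $\beta_f$ are the multiplications by $f$ and by $\diff f$.
\end{prop}
\begin{proof}
We first show that the operators are well-defined, and then we check the axioms.

\step1{The operators exist.} Take $K=\bbF[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1^2,\dots,\epsilon_m^2)$ and $u=\sum\epsilon_ku_k$. The coefficient of $\epsilon_1\cdots\epsilon_m$ in $a\,e^{\diff u}$ is $a\,\diff u_1\cdots\diff u_m$. This gives the uniqueness.

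The right-hand sides in (\ref{eq:action}) are linear in $a$, and they are series of homogeneous polynomial maps in $u$. By polarization, they are the values on $a\otimes e^u$ of two linear maps $\cA\otimes\Sym_\bbF(\cA)\to S$. The kernel of the natural surjection $\cA\otimes\Sym_\bbF(\cA)\to S$ is spanned by the coefficients of the elements
\begin{equation*}
  a\otimes[fh]\,e^u-af\otimes[h]\,e^u-ah\otimes[f]\,e^u\;,
\end{equation*}
where $[h]$ denotes $h$ viewed in $\Sym^1_\bbF(\cA)$. Replacing $u$ with $u+\epsilon h$ shows that the two maps send $a\otimes[h]\,e^u$ to the right-hand sides of
\begin{align}
  \alpha_Q(a\,\diff h\,e^{\diff u})&=a\bigl(Q'_u(h)+Q_u\,\diff h\bigr)e^{\diff u}\;,\label{eq:alpha_h}\\
  \beta_Q(a\,\diff h\,e^{\diff u})&=\bigl(\Div(aQ''_u(h))+a\,\diff(Q'_u(h))+\Div(aQ'_u)\,\diff h+a\,\diff Q_u\,\diff h\bigr)e^{\diff u}\;.\label{eq:beta_h}
\end{align}
So we must check that each of these, as a function $b(a,h)$, satisfies
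\begin{equation}\label{eq:leibniz}
  b(a,fh)=b(af,h)+b(ah,f)\;.
\end{equation}
This is clear for (\ref{eq:alpha_h}) and for the last term of (\ref{eq:beta_h}). It holds for the first term of (\ref{eq:beta_h}) because $Q''_u(fh)=fQ''_u(h)+hQ''_u(f)$. For the two remaining terms, write $\eta:=Q'_u$ and $b(a,h):=a\,\diff(\eta(h))+\Div(a\eta)\,\diff h$. Since $\Div(af\eta)=f\Div(a\eta)+a\eta(f)$, both sides of (\ref{eq:leibniz}) are equal to
\begin{equation*}
  a\bigl(f\,\diff(\eta(h))+h\,\diff(\eta(f))+\eta(f)\,\diff h+\eta(h)\,\diff f\bigr)+\Div(a\eta)(f\,\diff h+h\,\diff f)\;.
\end{equation*}
This computation takes place in $\Omega(\cA)\otimes K$, because $\eta$ preserves $\cA\otimes K$. Thus $\alpha_Q$ and $\beta_Q$ are well-defined. The statements about their degrees and about $\alpha_f,\beta_f$ can be read off from (\ref{eq:action}).

\step2{The axioms which involve $\alpha$.} By (\ref{eq:id1}), $\alpha$ is a unital algebra morphism. From (\ref{eq:action}) and (\ref{eq:alpha_h}),
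\begin{align*}
  \alpha_Q\beta_P(a\,e^{\diff u})&=\bigl(Q_u\Div(aP'_u)+aQ'_u(P_u)+aQ_u\,\diff P_u\bigr)e^{\diff u}\;,\\
  \beta_P\alpha_Q(a\,e^{\diff u})&=\bigl(Q_u\Div(aP'_u)+aP'_u(Q_u)+aQ_u\,\diff P_u\bigr)e^{\diff u}\;.
\end{align*}
Subtracting and using (\ref{eq:id1}), we get $[\alpha_Q,\beta_P]=\alpha_{\pb{Q,P}}$. Adding to the first line the same line with $P$ and $Q$ exchanged, we get
\begin{equation*}
  \bigl(\Div(aQ_uP'_u+aP_uQ'_u)+a\,\diff(Q_uP_u)\bigr)e^{\diff u}\;,
\end{equation*}
which is $\beta_{QP}(a\,e^{\diff u})$ by (\ref{eq:id2}). This proves (\ref{eq:axioms}).

\step3{$\beta$ is a Lie algebra morphism.} From (\ref{eq:action}) and (\ref{eq:beta_h}),
\begin{align*}
  \beta_Q\beta_P(a\,e^{\diff u})=\Bigl(&\Div\bigl(\Div(aP'_u)\,Q'_u\bigr)+\Div\bigl(aQ''_u(P_u)\bigr)+a\,\diff(Q'_u(P_u))\\
  &+\Div(aP'_u)\,\diff Q_u+\Div(aQ'_u)\,\diff P_u+a\,\diff Q_u\,\diff P_u\Bigr)e^{\diff u}\;.
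\end{align*}
The second line is symmetric in $P$ and $Q$. The operator $a\mapsto\Div(a\eta)$ is the Lie derivative of $a\mu$ along $\eta$, so the commutator of two such operators is the one attached to the bracket of the vector fields. Hence
\begin{align*}
  [\beta_Q,\beta_P](a\,e^{\diff u})=\Bigl(&\Div\bigl(a([Q'_u,P'_u]+Q''_u(P_u)-P''_u(Q_u))\bigr)\\
  &+a\,\diff\bigl(Q'_u(P_u)-P'_u(Q_u)\bigr)\Bigr)e^{\diff u}\;.
\end{align*}
By (\ref{eq:id1}) and (\ref{eq:id2}), this is $\beta_{\pb{Q,P}}(a\,e^{\diff u})$.

\step4{$J^G$ acts by zero.} Let $Q=\sum_i\xi_iP_i$ be invariant. As $u$ is invariant, $(\xi_i)_u=\xi_i(u)=0$. Hence $Q_u=0$ and $Q'_u=\sum_i(P_i)_u\,\xi_i$. Since $\Div\xi_i=0$, we have $\Div(aQ'_u)=\sum_i\xi_i(a(P_i)_u)$. This function is invariant, so it is zero by (\ref{eq:reynolds}). Therefore $\alpha_Q=\beta_Q=0$.
\end{proof}

The reader may recognize in (\ref{eq:action}) the eikonal and transport terms of the WKB method. They give the first two orders of the action of an operator with symbol $Q$ on $a\,e^{u/\hbar}$.

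\section{The Poincar\'e-Birkhoff-Witt theorem}\label{sec:PBW}

\subsection{The PBW theorem for algebras of invariants}
In view of Examples \ref{ex:poisson} and \ref{ex:quasi}, the next theorem contains Theorem \ref{thm:intro1}.

\begin{thm}\label{thm:main}
Let $G$ be a reductive group acting on a smooth affine variety $M$, and let $\Pi$ be a dynamical Poisson structure on $(M,G)$. Then $\cA=\cO(M)^G$, with the induced bracket, satisfies the PBW theorem.
\end{thm}
\begin{proof}
We first prove the theorem when $M$ has an invariant volume form. We then reduce to this case by passing to the total space of the canonical bundle, using the divergence-free lifting of polyvector fields (compare \cite{KV}).

\step1{The case of an invariant volume form.} Let $s$ be as in Proposition \ref{prop:real}. By Proposition \ref{prop:module}, the operators $\alpha(f):=\alpha_{s(f)}$ and $\beta(f):=\beta_{s(f)}$ make $S=\Sym_\cA\Omega(\cA)$ into a Poisson module over $\cA$, hence into a $U(\cA)$-module. Since $s(f)\equiv f$ modulo $\cR_{\geqslant1}$, we have for $\sigma\in S^k$ that
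\begin{equation*}
  \alpha(f)\sigma\in f\sigma+\bigoplus_{j<k}S^j\;,\qquad \beta(f)\sigma\in\diff f\,\sigma+\bigoplus_{j\leqslant k}S^j\;.
\end{equation*}
Therefore the map $U(\cA)\to S$, $v\mapsto v\cdot1$, sends $U_k(\cA)$ into $\bigoplus_{j\leqslant k}S^j$. It sends $\alpha(a)\beta(f_1)\cdots\beta(f_k)$ to $a\,\diff f_1\cdots\diff f_k$ plus terms of lower degree. The associated graded map is thus a left inverse of $\PBW_\cA$, and $\PBW_\cA$ is injective.

\step2{Divergence-free lifts.} In the general case, let $\omega$ be the module of top degree forms on $M$, and let $M':=\Spec\bigoplus_{k\geqslant0}\omega^{-k}$. It is a smooth affine $G$-variety. Local coordinates $x^1,\dots,x^n$ on $M$ give a fiber coordinate $z:=(\diff x^1\wedge\dots\wedge\diff x^n)^{-1}$. The form $\diff x^1\wedge\dots\wedge\diff x^n\wedge\diff z$ does not depend on the coordinates, so it is a $G$-invariant volume form on $M'$. Let $\partial$ be the corresponding divergence operator on polyvector fields, and $\partial_x$ the one defined locally on $M$ by $\diff x^1\wedge\dots\wedge\diff x^n$.

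A polyvector field on $M'$ which is invariant under the scaling of the fibers is locally of the form $\nu+z\frac\partial{\partial z}\wedge\nu_1$, where $\nu$ and $\nu_1$ are polyvector fields on $M$. It projects to $\nu$, and its divergence is
\begin{equation*}
  \partial_x\nu\pm\nu_1\pm z\frac\partial{\partial z}\wedge\partial_x\nu_1\;.
\end{equation*}
Since $\partial_x^2=0$, every $\nu$ has exactly one scaling-invariant, divergence-free lift $\nu'$. By uniqueness, the local lifts glue, the map $\nu\mapsto\nu'$ is $G$-equivariant, and $\xi'_i$ is the vector field by which $e_i$ acts on $M'$. For divergence-free fields one has
\begin{equation}\label{eq:koszul}
  \partial(\nu'\wedge\tau')=\pm[\nu',\tau']\;.
\end{equation}
In particular $[\nu',\tau']$ is divergence-free, so $[\nu',\tau']=[\nu,\tau]'$.

\step3{Lifting $\Pi$.} Let $\Pi'$ be obtained by lifting each coefficient of $\Pi$. By Step 2, $\Jac(\Pi')=\Jac(\Pi)'$. The series $\delta\Pi'$ is scaling-invariant and projects to $\delta\Pi$. By (\ref{eq:koszul}), its divergence is, up to sign,
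\begin{equation*}
  \sum_i\Bigl[\xi'_i,\frac{\partial\Pi'}{\partial\lambda_i}\Bigr]=\sum_ie_i\cdot\frac{\partial\Pi'}{\partial\lambda_i}\;.
\end{equation*}
On the right, $e_i$ acts diagonally; its action on the variables $\lambda$ contributes $\sum_{i,k}[e_i,e_k]\,\partial^2\Pi'/\partial\lambda_k\partial\lambda_i=0$. This divergence is invariant, so it vanishes by (\ref{eq:reynolds}). Hence $\delta\Pi'=(\delta\Pi)'$ and $\Theta(\Pi')=\Theta(\Pi)'=0$. So $\Pi'$ is a dynamical Poisson structure on $(M',G)$.

\step4{Conclusion.} By Step 1, $\cA':=\cO(M')^G$ satisfies the PBW theorem. The inclusion $\cA\to\cA'$ is a Poisson morphism, because $\Pi'_0$ projects to $\Pi_0$. Restriction to the zero section is a left inverse of it, as an algebra morphism. Therefore $\Sym_\cA\Omega(\cA)\to\Sym_{\cA'}\Omega(\cA')$ is injective, and Lemma \ref{lma:descent} applies.
\end{proof}

\begin{example}
The theorem applies to $V\git G$ for every symplectic vector space $V$ and every reductive subgroup $G$ of ${\rm Sp}(V)$. Finite groups give all symplectic quotient singularities, such as (\ref{eq:intro}), the quotients $(\mathfrak h\oplus\mathfrak h^*)/W$ and the symmetric powers of the Klein surfaces. The action of ${\rm GL}_k$ on $T^*\Hom(\bbF^k,\bbF^n)$ gives the variety of matrices of rank at most $k$, with the bracket inherited from $\mathfrak{gl}_n^*$.
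\end{example}

\begin{example}
For a reductive group $G$, the theorem applies to $(\fg^*)^n\git G$ with its Lie-Poisson bracket. It also applies to the character variety $G^n\git G$ of a compact oriented surface with non-empty boundary, because the Goldman bracket is induced by a quasi-Poisson structure on $G^n$ \cite{AKM}.
\end{example}

\subsection{The PBW theorem for quotient and toric singularities}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
By the Chevalley-Shephard-Todd theorem, we may assume in case (a) that the group contains no pseudo-reflections. By Proposition~\ref{prop:lift}, $X$ then has a finite \'etale cover by affine varieties $X_i$ (that is, finitely many \'etale maps $X_i\to X$ whose images cover $X$), each of which is \'etale over the quotient of a pair with the lifting property. The Poisson bracket of $\cA:=\cO(X)$ extends uniquely to $\cA_i:=\cO(X_i)$. By Lemma \ref{lma:lift} and Theorem \ref{thm:main}, each $\cA_i$ satisfies the PBW theorem. Finally, $\Sym_{\cA_i}\Omega(\cA_i)=\cA_i\otimes_\cA\Sym_\cA\Omega(\cA)$, and $\prod_i\cA_i$ is faithfully flat over $\cA$. We conclude by Lemma \ref{lma:descent}.
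\end{proof}

\begin{example}
Case (c) contains the cone over the Grassmannian of $k$-planes in $\bbF^n$, for $k\leqslant n-3$. It is the quotient of the $k\times n$ matrices by ${\rm SL}_k$, and the matrices of rank less than $k$ have codimension $n-k+1$. In the same way it contains the variety of $m\times n$ matrices of rank at most $k$, for $k\leqslant\min(m,n)-3$. The PBW theorem holds for every Poisson bracket on these varieties.
\end{example}

\subsection{A non-normal toric variety}\label{par:counter}
We now show that some hypothesis on the singularities is needed, even for an integral domain spanned by monomials. Consider the polynomial algebra $\mathcal P:=\bbF[x,y,w]$, with $\pb{x,y}=y$ and with $w$ a Casimir. For $\fm:=(x,y,w)$, the ideal $\fm^2$ is a Poisson ideal.

\begin{lemma}\label{lma:small}
The form $y\,\diff w$ is non-zero in $\Omega(\mathcal P/\fm^2)$, but $\alpha(y)\beta(w)=0$ in $U(\mathcal P/\fm^2)$.
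\end{lemma}
\begin{proof}
Let $W$ be the span of $x,y,w$. The part of degree $2$ of $\Omega(\mathcal P/\fm^2)$ is $(W\otimes W)/\Sym^2W$, which gives the first claim. For $f,g,h\in W$, put $\varphi(f,g):=\alpha(f)\beta(g)$. It is skew-symmetric because $\beta(fg)=0$. Moreover, $\varphi(f,g)\beta(h)-\varphi(f,h)\beta(g)=\varphi(f,\pb{g,h})$. A trilinear map which is skew-symmetric in its first two arguments and symmetric in the last two is zero, so these relations determine $\varphi(f,g)\beta(h)$:
\begin{equation*}
  2\varphi(f,g)\beta(h)=\varphi(f,\pb{g,h})+\varphi(g,\pb{h,f})+\varphi(\pb{f,g},h)\;.
\end{equation*}
For $\varphi_1:=\varphi(x,y)$ and $\varphi_2:=\varphi(y,w)$ this gives
\begin{equation*}
  \varphi_1\beta(x)=-\varphi_1\;,\qquad \varphi_1\beta(w)=\tfrac12\varphi_2\;,\qquad \varphi_2\beta(x)=-\tfrac12\varphi_2\;.
\end{equation*}
Hence $0=\varphi_1[\beta(x),\beta(w)]=-\frac12\varphi_2+\frac14\varphi_2$, and $\varphi_2=0$.
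\end{proof}

The lemma already contradicts \cite[Theorem 3.5]{bavula}. To obtain an integral domain, let $C_k:=\bbF[t_k^3,t_k^4,t_k^5]$ for $k=1,2$, and put
\begin{equation*}
  \mathcal I:=\fm^2\otimes\bbF[t_1,t_2]\;,\qquad \cA:=\mathcal P\otimes C_1\otimes C_2+\mathcal I\ \subset\ \mathcal P[t_1,t_2]\;,
\end{equation*}
where $t_1$ and $t_2$ are Casimirs. Then $\cA$ is a finitely generated Poisson subalgebra, spanned by monomials, and its normalization is $\mathcal P[t_1,t_2]$.

\begin{prop}\label{prop:counter}
The Poisson algebra $\cA$ does not satisfy the PBW theorem.
\end{prop}
\begin{proof}
In $C:=\bbF[t^3,t^4,t^5]$, put $a=t^3$, $b=t^4$, $c=t^5$. The relation $ac=b^2$ gives $c\,\diff a+a\,\diff c-2b\,\diff b=0$, which we write as $\sum_jg_j\,\diff h_j=0$. All $tg_j$ belong to $C$, so we can consider
\begin{equation*}
  \theta:=\sum_j(tg_j)\,\diff h_j=a^2\,\diff a+b\,\diff c-2c\,\diff b\in\Omega(C)\;.
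\end{equation*}
The defining equations of $C$ have weights $8$, $9$ and $10$, and $C$ has no element of weight $1$. So the only relation of weight $9$ in $\Omega(C)$ is $3a^2\diff a-b\,\diff c-c\,\diff b=0$, and $\theta\neq0$. Let $\theta_k\in\Omega(\cA)$ be the image of the copy of $\theta$ in $\Omega(C_k)$. Since $C_k$ consists of Casimirs, $\alpha(C_k)$, $\beta(C_k)$ and $\psi(\theta_k)$ are central in $U(\cA)$.

Let $f\in\mathcal I$, so that $ft_k\in\mathcal I$. Then $f\theta_k=(ft_k)\sum_jg_j\,\diff h_j=0$, and hence $\alpha(f)\psi(\theta_k)=0$. Apply $\beta$ to the equality $f\cdot(t_1g_j)=(ft_1)\cdot g_j$, multiply by $\beta(h_j)$ and sum over $j$. This gives
\begin{equation*}
  \beta(f)\psi(\theta_1)=\sum_j\bigl(\alpha(ft_1)\beta(g_j)-\alpha(f)\beta(t_1g_j)\bigr)\beta(h_j)\;,
\end{equation*}
and the right-hand side is annihilated by $\psi(\theta_2)$. So the central element $\zeta:=\psi(\theta_1)\psi(\theta_2)$ is annihilated by $\alpha(\fm^2)$ and by $\beta(\fm^2)$. The morphism from $U(\mathcal P)$ to the quotient of $U(\cA)$ by the annihilator of $\zeta$ therefore factors through $U(\mathcal P/\fm^2)$. By Lemma \ref{lma:small}, $\alpha(y)\beta(w)\zeta=0$.

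It follows that $y\,\diff w\,\theta_1\theta_2\in\Sym^3_\cA\Omega(\cA)$ is in the kernel of $\PBW_\cA$. It is not zero. Indeed, $\cA/\mathcal I=(\mathcal P/\fm^2)\otimes C_1\otimes C_2$, and its image in the symmetric algebra of $\Omega(\cA/\mathcal I)$ is $y\,\diff w\otimes\theta\otimes\theta\neq0$.
\end{proof}

\begin{remark}
We do not know whether the PBW theorem holds for all normal Poisson varieties. Our proof does not pass from $M\git G$ to its closed Poisson subvarieties. In particular, it does not cover singular Hamiltonian reductions or general nilpotent orbit closures.
\end{remark}

\subsection{The symmetrization map}\label{par:symm}
We finish with two consequences and an explicit formula.

\begin{cor}
Let $\cA$ be as in Theorem \ref{thm:intro2} or Theorem \ref{thm:main}.
\begin{enumerate}
\item[(1)] The map $\psi:\Omega(\cA)\to U(\cA)$ is injective. Thus every non-zero K\"ahler differential, torsion or not, acts non-trivially on some Poisson module.
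\item[(2)] The Rees algebra $\bigoplus_kU_k(\cA)\hbar^k$ is a flat deformation quantization of the tangent scheme $\Spec\Sym_\cA\Omega(\cA)$, with its Poisson bracket
\begin{equation*}
  (f,g)\mapsto0\;,\qquad(\diff f,g)\mapsto\pb{f,g}\;,\qquad(\diff f,\diff g)\mapsto\diff\pb{f,g}\;.
\end{equation*}
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) follows from the injectivity of $\PBW_\cA$ in degree one. The Rees algebra is flat over $\bbF[\hbar]$ and its fiber at $\hbar=0$ is $\Gr U(\cA)\simeq\Sym_\cA\Omega(\cA)$. The bracket is read off from the defining relations of $U(\cA)$.
\end{proof}

When $M$ has an invariant volume form, Step 1 of the proof of Theorem \ref{thm:main} shows that $v\mapsto v\cdot1$ is an isomorphism of filtered vector spaces $U(\cA)\to\Sym_\cA\Omega(\cA)$. Its inverse plays the role of the symmetrization map, which is constructed in \cite{LOV} for smooth algebras. It is $\bbF$-linear, but not $\cA$-linear in general.

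For linear symplectic quotients it is canonical. Let $G\subset{\rm Sp}(V)$ be reductive, let $x^k$ be linear coordinates on $V$, and put $\pi^{kl}:=\pb{x^k,x^l}$. We can take for $s$ the Bopp shift $s(x^k)=x^k+\frac12\sum_l\pi^{kl}p_l$, and for $\mu$ a constant volume form. Writing $x_u$ for the point with coordinates $x^k+\frac12\pb{x^k,u}$, the action of $f\in\cA=\bbF[V]^G$ on $\Sym_\cA\Omega(\cA)$ becomes
\begin{align*}
  \alpha(f)(a\,e^{\diff u})&=a\,f(x_u)\,e^{\diff u}\;,\\
  \beta(f)(a\,e^{\diff u})&=\Bigl(\frac12\sum_k\Bigl\{x^k,\,a\,\frac{\partial f}{\partial x^k}(x_u)\Bigr\}+a\,\diff\bigl(f(x_u)\bigr)\Bigr)e^{\diff u}\;.
\end{align*}
These two formulas describe the left regular representation of $U(\cA)$, and hence its multiplication, on the space of symmetric K\"ahler forms of $V\git G$.

\end{document}
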